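\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
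\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Pathwise Error Estimates for Derivative-free Multiscale Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiscale sampler of Pavliotis, Stuart and Vaes approximates the overdamped Langevin dynamics without derivatives.
It probes the forward model at distance $\sigma$ along $J$ Ornstein--Uhlenbeck processes with correlation time $\delta^2$.
The known pathwise error estimates are of order $\delta$.
They hold on the torus, over bounded time intervals, and for a simplified version of the method with additive noise.
We study the Wasserstein distance on path space between the sampler and the Langevin dynamics.
Let $\Delta\ge0$ be the time step and $\eps=(\delta^2+\Delta)/J$.
For additive noise, we prove that this distance is $O(\eps+\Delta+\sigma^2)$, which doubles the order in $\delta$, and that this bound is optimal in all four parameters.
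For the original sampler, whose noise is multiplicative, we prove the bound $O(\sqrt\eps\log(1/\eps)+\Delta+\sigma^2)$, and we show that for fixed $J$ no coupling improves on the first term.
The estimates hold on the torus and on $\R^d$, for forward models with a Lipschitz derivative.
They are uniform in time under a confinement condition that does not require convexity.
\end{abstract}

\begin{quotation}
\noindent\textbf{AMS subject classifications}: 62F15, 65C30, 60F17, 60G35, 60H10.
\end{quotation}

\section{Introduction}

\subsection{Overview}
Consider the recovery of a parameter $\theta\in\R^d$ from data $y=G_0(\theta)+\eta$,
with prior $\theta\sim\mathcal N(m,\Sigma)$ and independent noise $\eta\sim\mathcal N(0,\Gamma)$.
Writing $|z|_A^2=z^\tp A^{-1}z$, the posterior distribution is
\begin{equation}\label{eq:posterior}
    \pi_*\propto\e^{-\Phi},\qquad \Phi(\theta)=\tfrac12|y-G_0(\theta)|_\Gamma^2+\tfrac12|\theta-m|_\Sigma^2 .
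\end{equation}
It is invariant for the overdamped Langevin dynamics
\begin{equation}\label{eq:langevin}
    \d\vartheta_t=-\nabla\Phi(\vartheta_t)\,\d t+\sqrt2\,\d B_t,\qquad \vartheta_0=\theta_0,
\end{equation}
whose simulation requires the derivative of $G_0$.
Pavliotis, Stuart and Vaes~\cite{PSV} proposed a fast/slow system that avoids this derivative.
A slow particle $\theta_t$ is steered by finite differences of size $\sigma$ along $J$ random directions, which decorrelate over a time $\delta^2$.
Their main theorem concerns a version of the system with additive noise, posed on the torus, and states that
\begin{equation}\label{eq:psv}
    \E\Bigl(\sup_{0\le t\le T}|\theta_t-\vartheta_t|^p\Bigr)\le C(p,T,J)\bigl(\delta^p+\sigma^{\beta p}\bigr).
\end{equation}
Here $\beta=1$ if $G_0\in C^2$, $\beta=2$ if $G_0\in C^3$, and the two processes are driven by the same Brownian motion.

The quality of a sampler depends only on the law of its output.
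We are therefore free to choose the Brownian motion in~\eqref{eq:langevin}, and we ask how small the left-hand side of~\eqref{eq:psv} can then be made.
For fixed $J$ and small $\sigma$, the optimal rate turns out to be $\delta^2$ for the version with additive noise, and $\delta\log(1/\delta)$ for the original sampler, which~\eqref{eq:psv} does not cover.

\subsection{Literature Review}
The method of~\cite{PSV} builds on the optimizer of~\cite{HLR} and is related to zeroth-order Langevin Monte Carlo~\cite{Roy}.
Besides~\eqref{eq:psv}, the paper~\cite{PSV} bounds the mean square error of the time discretization, at each fixed time, by $C(\Delta+\sigma^{2\beta}+\delta^2\log(1+\delta^{-1}))$.
It leaves open the whole space, the multiplicative noise and the long-time behavior.

The closest work to ours is that of Della Noce and Vaes~\cite{DV}.
They extend the method to composite potentials $\Phi=\ell\circ G$, make the dependence of the strong error on $J$ explicit, and sharpen the discrete-time estimate.
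They also bound the error on the invariant measure, the error on ergodic averages, and the weak error uniformly in time.
Their analysis is on the torus and for additive noise, and their strong estimates use the same Brownian motion for the two processes.
For that coupling the order $\delta$ cannot be improved, in agreement with the classical strong order $1/2$ of the averaging principle~\cite{Liu}.
General criteria for averaging uniformly in time are given in~\cite{Crisan,SS,XZ}.

Several ideas that we use come from elsewhere.
The innovation process of nonlinear filtering was applied to fast/slow diffusions in~\cite{ABKS}, and by Anugu and Borkar~\cite{AB} to give new proofs of the classical strong and weak rates.
We use it to obtain a pathwise estimate of the weak order.
For stochastic gradient samplers, it was shown in~\cite{PW1,PW2,XR} that gradient noise can be absorbed in the Gaussian noise, which gives Wasserstein bounds of first order in the time step.
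Those results concern one-time or invariant laws of discrete-time chains.
That a well-chosen coupling can beat the strong rate on path space is known for time discretizations of SDEs~\cite{AJK,FL}.
Our treatment of the multiplicative noise follows the dyadic strategy of Koml\'os, Major and Tusn\'ady~\cite{KMT}, and the lower bound is an argument of Erd\H os--R\'enyi type~\cite{ER}.
To work at low regularity, we use an estimate of Davie~\cite{Davie}, in the spirit of~\cite{DG}, and the stochastic sewing argument of L\^e~\cite{Le}.

For long times we need the Langevin semigroup to contract the Wasserstein distance $W_p$, up to a constant, without convexity.
For $p=1$ this is a theorem of Eberle~\cite{Eberle}.
For $p>1$, Monmarch\'e~\cite{Monmarche} gives sufficient conditions based on the synchronous coupling, and asks whether the property fails at low temperature.
We show that it holds at every temperature for the potentials considered here.

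\subsection{Our Contributions}
Let $\Delta\ge0$ denote the time step and $\eps=(\delta^2+\Delta)/J$. We prove the following.
\begin{itemize}
    \item For additive noise, there is a coupling with pathwise error $O(\eps+\Delta+\sigma^2)$.
    This bound is optimal in all the parameters.
    With a common Brownian motion, the optimal bound has $\sqrt\eps$ in place of $\eps$.
    \item For multiplicative noise, there is a coupling with pathwise error $O(\sqrt\eps\log(1/\eps)+\Delta+\sigma^2)$.
    For fixed $J$, the first term is optimal for every forward model, including its logarithm.
    \item These estimates hold on $\R^d$ as well as on the torus.
    The order $\sigma^2$ needs only a Lipschitz derivative, whereas~\eqref{eq:psv} needs three derivatives.
    \item Under a confinement condition, the estimates hold on every time window $[t,t+T]$, uniformly in $t$.
    In particular, they bound the sampling bias in every distance $W_p$.
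\end{itemize}
Section~\ref{sec:main} recalls the method and states the results, and Section~\ref{sec:conclusion} lists what remains open.
The proofs are in Appendix~\ref{app:main}, with auxiliary results in Appendices~\ref{app:aux} and~\ref{app:contraction}.

\section{Presentation of the Method and Main Results}\label{sec:main}
We describe the dynamics in Section~\ref{sub:cont} and its discretization in Section~\ref{sub:disc}.
The results, stated in Section~\ref{sub:results}, cover both at once.

\subsection{Continuous-time Dynamics}\label{sub:cont}
As in~\cite{DV}, we write $\Phi=\ell\circ G$, with $G\colon\R^d\to\R^K$ and $\ell\colon\R^K\to\R$ of class $C^1$, and we set $H=(\nabla\ell)\circ G$.
The potential~\eqref{eq:posterior} corresponds to $G(\theta)=(G_0(\theta),\theta)$ and a quadratic~$\ell$.
When $G$ is $\mathbf Z^d$-periodic, the state space may be taken to be the torus $\T^d$, and $|x-x'|$ then denotes the distance on~$\T^d$.
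For $\Xi=(\xi^{(1)},\dots,\xi^{(J)})\in(\R^d)^J$, let
\[
    f(x,\xi)=-\frac1\sigma\bigl\langle H(x),G(x+\sigma\xi)-G(x)\bigr\rangle\,\xi,\quad
    F(x,\Xi)=\frac1J\sum_{j=1}^Jf(x,\xi^{(j)}),\quad
    C(\Xi)=\frac1J\sum_{j=1}^J\xi^{(j)}\otimes\xi^{(j)} .
\]
The sampler of~\cite{PSV} is
\begin{equation}\label{eq:cont}
    \d\theta_t=F(\theta_t,\Xi_t)\,\d t+\sqrt{2D(\Xi_t)}\,\d w_t,\qquad
    \d\xi^{(j)}_t=-\delta^{-2}\xi^{(j)}_t\,\d t+\sqrt2\,\delta^{-1}\,\d w_t^{(j)} .
\end{equation}
The Brownian motions $w,w^{(1)},\dots,w^{(J)}$ and the initial values $\xi_0^{(j)}\sim\mathcal N(0,I_d)$ are independent, and $\theta_0$ is deterministic.
The original method has $D(\Xi)=C(\Xi)$ (\emph{multiplicative noise}), and its simplified version has $D(\Xi)=I_d$ (\emph{additive noise}).

\begin{assumption}\label{as:reg}
The maps $\mathrm DG$ and $H$ are globally Lipschitz.
For each $k\le K$, the function $|H_k|\,|\mathrm D^2G_k|$ is essentially bounded, and either $G_k$ is Lipschitz or $H_k$ is constant.
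\end{assumption}

\begin{assumption}\label{as:conf}
Either the state space is $\T^d$, or there are $\kappa,R>0$ such that
\[
    \langle\nabla\Phi(x)-\nabla\Phi(x'),x-x'\rangle\ge\kappa|x-x'|^2\qquad\text{whenever }|x-x'|\ge R .
\]
\end{assumption}

\begin{remark}
Both assumptions hold on $\T^d$ as soon as $G\in C^{1,1}$ and $\ell\in C^2$, which includes the setting of~\eqref{eq:psv}.
Both hold for~\eqref{eq:posterior} on $\R^d$ if $G_0$ is affine, or if $G_0$ and its first two derivatives are bounded.
With $\ell(z)=z$ and $G=\Phi$, Assumption~\ref{as:reg} says only that $\nabla\Phi$ is Lipschitz.
\end{remark}

\subsection{Numerical Discretization}\label{sub:disc}
The scheme of~\cite{PSV} advances $\theta$ by an Euler--Maruyama step of length $\Delta$ and samples $\Xi$ exactly on the grid.
Let $\ul t=\Delta\lfloor t/\Delta\rfloor$ if $\Delta>0$, and $\ul t=t$ if $\Delta=0$.
From now on, $\theta$ solves
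\begin{equation}\label{eq:unified}
    \d\theta_t=F(\theta_{\ul t},\Xi_t)\,\d t+\sqrt{2D(\Xi_t)}\,\d w_t,
\end{equation}
where the $\xi^{(j)}$ are centered Gaussian processes, independent of each other and of $w$, with
\[
    \E\bigl(\xi^{(j)}_s\otimes\xi^{(j)}_t\bigr)=r(s,t)I_d,\qquad r(s,t)=\exp\bigl(-|\ul s-\ul t|/\delta^2\bigr).
\]
For $\Delta=0$ this is~\eqref{eq:cont}.
For $\Delta>0$, the values $\theta_{n\Delta}$ are the iterates of the scheme.
In that case we also allow $\delta=0$, which means that the directions are redrawn independently at each step.
We take $\delta\le1$ and $0<\sigma\le1$.
To align the grid with integer times, we assume that $1/\Delta$ is an integer when $\Delta>0$.
The effective parameters are
\[
    \tau=\delta^2+\Delta>0,\qquad \eps=\tau/J .
\]

\subsection{Main Results}\label{sub:results}
We write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$.
Constants may depend on $G$, $\ell$, $d$, $\theta_0$, $p$ and $T$, but never on $\delta$, $\Delta$, $\sigma$ or $J$.
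We begin with additive noise.

\begin{theorem}\label{thm:add}
Let Assumption~\ref{as:reg} hold, let $D=I_d$, and fix $p\ge1$ and $T>0$.
There are $C,\eps_0>0$ such that the following statements hold for $\eps\le\eps_0$.
\begin{itemize}
    \item[(i)] If $\vartheta$ solves~\eqref{eq:langevin} with $B=w$, then
    $\bigl\|\sup_{t\le T}|\theta_t-\vartheta_t|\bigr\|_p\le C(\sqrt\eps+\Delta+\sigma^2)$.
    \item[(ii)] There is a Brownian motion $B$, adapted to the filtration of $\theta$, for which the solution to~\eqref{eq:langevin} satisfies
    \[
        \Bigl\|\sup_{t\le T}|\theta_t-\vartheta_t|\Bigr\|_p\le C(\eps+\Delta+\sigma^2).
    \]
\end{itemize}
\end{theorem}

On the torus, estimates of type~(i) with explicit dependence on $J$ are due to~\cite{DV}.
What~(i) adds is the whole space and the order $\sigma^2$ for $G\in C^{1,1}$.
The main statement is~(ii), in which $B$ is the innovation process of $\theta$.
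The reason for the gain is that an observer who sees only $\theta$ can barely distinguish the fluctuations of the drift from Brownian noise.

\begin{remark}
In the absence of noise ($D=0$) the limit is deterministic, so there is no coupling to choose.
The proof of~(i) then gives $C(\sqrt\eps+\Delta+\sigma)$, with the bound $|\bar f+\nabla\Phi|\le C\sigma$, which follows from~\eqref{eq:f1} below, in place of Lemma~\ref{lem:davie}.
\end{remark}

Next we consider the original sampler.

\begin{theorem}\label{thm:mult}
Let Assumption~\ref{as:reg} hold, let $D=C(\Xi)$, and fix $p\ge1$ and $T>0$.
There are $C,\eps_0>0$ such that, for $\eps\le\eps_0$, there is a Brownian motion $B$ on an extension of the probability space for which
\[
    \Bigl\|\sup_{t\le T}|\theta_t-\vartheta_t|\Bigr\|_p\le C\bigl(\sqrt\eps\log(1/\eps)+\Delta+\sigma^2\bigr).
\]
\end{theorem}

Note that $J<d$ is allowed, in which case $C(\Xi)$ is singular at all times.
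To state the remaining results, we define for an interval $I$ the Wasserstein distance on path space
\[
    \W_p^I(\theta,\vartheta)=\inf\Bigl\|\sup_{t\in I}|\theta_t-\vartheta_t|\Bigr\|_p ,
\]
where the infimum is over all couplings of the two laws.

\begin{theorem}\label{thm:unif}
Let Assumptions~\ref{as:reg} and~\ref{as:conf} hold, and fix $p\ge1$ and $T>0$.
Let $\rho=\eps$ for additive noise and $\rho=\sqrt\eps\log(1/\eps)$ for multiplicative noise.
There are $C,c,\eps_0>0$ such that, for $\eps,\Delta\le\eps_0$ and all $t\ge0$,
\[
    \W_p^{[t,t+T]}(\theta,\vartheta)\le C(\rho+\Delta+\sigma^2),\qquad
    W_p\bigl(\Law(\theta_t),\pi_*\bigr)\le C(\e^{-ct}+\rho+\Delta+\sigma^2).
\]
\end{theorem}

The proof relies on the following property of the semigroup $(P_t)$ of~\eqref{eq:langevin}.
Its hypotheses are unchanged when $\Phi$ is multiplied by a positive constant, so it holds at every temperature.

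\begin{proposition}\label{prop:contraction}
Suppose that $\nabla\Phi$ is Lipschitz and that Assumption~\ref{as:conf} holds.
For each $p\in(1,\infty)$ there are $C,c>0$ such that $W_p(\mu P_t,\nu P_t)\le C\e^{-ct}W_p(\mu,\nu)$ for all $\mu$, $\nu$ and $t\ge0$.
\end{proposition}

Finally, we turn to optimality.

\begin{theorem}\label{thm:lower}
\begin{itemize}
    \item[(i)] Let $D=I_d$.
    There are $c,\eps_0>0$ and three fixed problems $(G,\ell,\theta_0)$ on $\R$, satisfying both assumptions, with the following property.
    Whenever $\eps,\Delta\le\eps_0$,
    \[
        \max\W_2^{[0,1]}(\theta,\vartheta)\ge c(\eps+\Delta+\sigma^2),\qquad
        \max\Bigl\|\sup_{t\le1}|\theta_t-\vartheta_t|\Bigr\|_2\ge c(\sqrt\eps+\Delta+\sigma^2)\quad\text{if }B=w,
    \]
    where the maxima are over the three problems.
    \item[(ii)] Let $D=C(\Xi)$.
    There are absolute constants $c,c_*>0$ such that, for every problem satisfying Assumption~\ref{as:reg} and all sufficiently small $\eps$,
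    \[
        J\le c_*\log(1/\tau)\quad\Longrightarrow\quad\W_1^{[0,1]}(\theta,\vartheta)\ge c\sqrt\eps\log(1/\eps).
    \]
\end{itemize}
\end{theorem}

\begin{remark}
The scheme uses about $J/\Delta\ge1/\eps$ evaluations of $G$ per unit time.
To certify a pathwise accuracy $a$ with a common Brownian motion, one therefore needs of order $a^{-2}$ evaluations.
Theorem~\ref{thm:add}(ii) shows that $O(a^{-1})$ suffice, with $J=1$ and $\delta^2\le\Delta\asymp\sigma^2\asymp a$.
By Theorem~\ref{thm:lower}(ii), the original sampler with fixed $J$ needs of order $a^{-2}\log^2(1/a)$.
\end{remark}

\section{Conclusions and Perspectives for Future Work}\label{sec:conclusion}
With additive noise, the law of the whole trajectory of the multiscale sampler converges at the rate usually associated with smooth observables of the solution at a single time.
With multiplicative noise this is false, and for fixed $J$ the exact rate is $\sqrt\eps\log(1/\eps)$.

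Three questions remain.
First, we do not prove that Theorem~\ref{thm:mult} is optimal when $J$ is much larger than $\log(1/\tau)$, and we expect a further gain in $J$ in that regime.
Second, Theorem~\ref{thm:lower}(ii) concerns trajectories and not one-time laws.
For multiplicative noise, the second bound of Theorem~\ref{thm:unif} is probably not sharp, since $\pi_*$ is preserved exactly when $G$ is affine and $\Delta=0$~\cite{PSV}.
Third, we have not tracked the dependence of the constants on the dimension.

\appendix
\section{Proof of the Main Results}\label{app:main}
We write $a\lesssim b$ for $a\le Cb$.
For the upper bounds, we may assume that $T$ is an integer and that $p>\max(2,d)$.
In the periodic case we work with lifts to $\R^d$.
We set $\wt x=1+|\nabla\Phi(x)|$ and $\Lambda=\log(1/\eps)$.

\paragraph{Bounds on the drift.}
Let $v(x,z)=\mathrm DG(x+z)^\tp H(x)$, so that $v(x,0)=\nabla\Phi(x)$.
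Since $|H_k(x)|\le|H_k(x+z)|+C|z|$, Assumption~\ref{as:reg} gives $|\nabla_xv|+|\nabla_zv|\lesssim1+|z|$ almost everywhere.
In particular, $\nabla\Phi$ is Lipschitz.
We have
\[
    f(x,\xi)=-(\xi\otimes\xi)\int_0^1v(x,s\sigma\xi)\,\d s,\qquad
    \mathrm D_\xi f(x,\xi)=-\xi\otimes v(x,\sigma\xi)-\Bigl(\xi\cdot\int_0^1v(x,s\sigma\xi)\,\d s\Bigr)I_d .
\]
Hence $\mathrm D_\xi f$ is locally Lipschitz in $\xi$, with a constant of polynomial growth, and
\begin{gather}
    |f(x,\xi)+(\xi\otimes\xi)\nabla\Phi(x)|\lesssim\sigma(1+|\xi|)^4,\qquad \Lip_xf(\cdot,\xi)\lesssim(1+|\xi|)^3,\label{eq:f1}\\
    |\mathrm D_\xi f(x,\xi)|\lesssim\wt x(1+|\xi|)^3,\qquad \Lip_x\mathrm D_\xi f(\cdot,\xi)\lesssim(1+|\xi|)^2.\label{eq:f2}
\end{gather}
Let $\zeta\sim\mathcal N(0,I_d)$, $\bar f(x)=\E f(x,\zeta)$ and $G_\sigma(x)=\E G(x+\sigma\zeta)$.
Then $\Lip\bar f\lesssim1$, and Gaussian integration by parts gives $\bar f=-\mathrm DG_\sigma^\tp H$.
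The function
\[
    g_\sigma(x)=\langle H(x),G_\sigma(x)-G(x)\rangle=\E\int_0^1\sigma\zeta\cdot\bigl(v(x,s\sigma\zeta)-v(x,0)\bigr)\,\d s
\]
is Lipschitz, and almost everywhere
\begin{equation}\label{eq:bias}
    \bar f+\nabla\Phi=-\nabla g_\sigma+\mathrm DH^\tp(G_\sigma-G),\qquad |g_\sigma|+|G_\sigma-G|\lesssim\sigma^2 .
\end{equation}

\paragraph{The fast processes.}
The correlation function satisfies
\begin{equation}\label{eq:r}
    r(s,t)\le\e^{1-|t-s|/\tau},\qquad c\,\tau h\le\int_0^h\!\!\int_0^hr(s,t)^2\,\d s\,\d t\le C\tau h,
\end{equation}
with absolute constants, where $h\ge\max(\delta^2,\Delta)$ and $\ul h=h$.
The upper bounds follow from $|\ul s-\ul t|\ge|s-t|-\Delta$.
For the lower bound, note that $r=1$ when $\ul s=\ul t$, and that $r\ge\e^{-2}$ when $\max(\Delta,|s-t|)\le\delta^2$.

Extend $\Xi$ to negative times with the same covariance, and put $\theta_t=\theta_0$ and $w_t=0$ for $t<0$.
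Let $\F_t$ be generated by $w$ and $\Xi$ up to time $t$.
For $s\le t$ we have $\E(\phi(\xi_t^{(j)})\mid\F_s)=\mathcal M_{r(s,t)}\phi(\xi^{(j)}_s)$, where
\[
    \mathcal M_r\phi(\xi)=\E\,\phi\bigl(r\xi+\sqrt{1-r^2}\,\zeta\bigr).
\]
We abbreviate
\[
    \bar\theta_t=\theta_{\ul t},\quad X_t=F(\bar\theta_t,\Xi_t)-\bar f(\bar\theta_t),\quad
    M_t=\int_0^t\sqrt{D(\Xi_s)}\,\d w_s,\quad E_t=C(\Xi_t)-I_d,\quad E(I)=\int_IE_s\,\d s,
\]
so that
\begin{equation}\label{eq:decomp}
    \theta_t=\theta_0+\int_0^t\bar f(\bar\theta_s)\,\d s+\int_0^tX_s\,\d s+\sqrt2\,M_t .
\end{equation}
Lemma~\ref{lem:moments} bounds $\|\wt{\theta_t}\|_q$, for any given $q$, once $\eps$ is small enough.
By~\eqref{eq:f1} it follows that
\begin{equation}\label{eq:incr}
    \|F(\bar\theta_t,\Xi_t)\|_q\lesssim1,\qquad\|\bar\theta_t-\bar\theta_{t-k\tau}\|_q\lesssim k\sqrt\tau\qquad(k\ge1).
\end{equation}
In the next three lemmas $n\ge0$ is an integer.
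The constants depend on $n$ only through $\sup_{t\le n+1}\|\wt{\theta_t}\|_q$ for some $q=q(p)$, so they are uniform in $n$ under the hypotheses of Theorem~\ref{thm:unif}.

\subsection{Fluctuations of the Drift}

\begin{lemma}\label{lem:drift}
For either choice of $D$, we have $\bigl\|\sup_{n\le t\le n+1}|\int_n^tX_s\,\d s|\bigr\|_p\lesssim\sqrt\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sewing}, it suffices to show that
\begin{equation}\label{eq:condF}
    \|\E(X_t\mid\F_s)\|_p\lesssim J^{-1/2}\bigl(\e^{-(t-s)/\tau}+\sqrt\tau\bigr),\qquad s\le t .
\end{equation}
Let $t_k=t-k\tau$, and define random functions $\phi_k=\frac1J\sum_j\phi_k^j$ by
\[
    \phi_k^j(x)=\E\bigl(f(x,\xi_t^{(j)})\mid\F_{t_k}\bigr)-\E\bigl(f(x,\xi_t^{(j)})\mid\F_{t_{k+1}}\bigr).
\]
By~\eqref{eq:f2}, the function $x\mapsto\mathcal M_rf(x,\xi)-\bar f(x)$ is bounded by $Cr\wt x(1+|\xi|)^4$ and has Lipschitz constant at most $Cr(1+|\xi|)^3$.
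Together with~\eqref{eq:r}, this gives $X_t=\sum_{k\ge0}\phi_k(\bar\theta_t)$ and
\[
    |\phi_k^j(x)|/\wt x+\Lip\phi_k^j\lesssim\e^{-k}\bigl(1+|\xi^{(j)}_{t_k}|+|\xi^{(j)}_{t_{k+1}}|\bigr)^4 .
\]
Given $\F_{t_{k+1}}$, the functions $\phi_k^1,\dots,\phi_k^J$ are independent and centered, and $x_k:=\bar\theta_{t_{k+1}}$ is constant.
Apply Burkholder's inequality to the sum over $j$, first to the values and then to difference quotients.
With Fatou's lemma, we obtain
\begin{equation}\label{eq:MZ}
    \|\phi_k(x_k)\|_p+\|\nabla\phi_k(x_k+z)\|_{2p}\lesssim\e^{-k}J^{-1/2}\qquad\text{for almost every }z\in\R^d .
\end{equation}
Since $2p>d$, Morrey's inequality on the ball of center $x$ and radius $|z|$ shows that every Lipschitz function $\phi$ satisfies
\[
    |\phi(x+z)-\phi(x)|\lesssim\sqrt\tau\Bigl(1+\frac{|z|}{\sqrt\tau}\Bigr)^2
    \Bigl(\int_{\R^d}\frac{|\nabla\phi(x+\sqrt\tau u)|^{2p}}{(1+|u|)^{d+1}}\,\d u\Bigr)^{1/(2p)} .
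\]
Take $\phi=\phi_k$, $x=x_k$ and $z=\bar\theta_t-x_k$.
By the Cauchy--Schwarz inequality, \eqref{eq:incr} and~\eqref{eq:MZ},
\[
    \|\phi_k(\bar\theta_t)-\phi_k(x_k)\|_p\lesssim(k+1)^2\e^{-k}\sqrt{\tau/J},
\]
which is summable in $k$.
Finally, $\E(\phi_k(x_k)\mid\F_s)=0$ when $t_{k+1}\ge s$.
By~\eqref{eq:MZ}, the remaining terms $\phi_k(x_k)$ contribute at most $CJ^{-1/2}\e^{-(t-s)/\tau}$.
This proves~\eqref{eq:condF}.
\end{proof}

Now let $(\Y_t)$ be the filtration of $\theta$, and let $\hat X_t=\E(X_t\mid\Y_t)$, in a progressively measurable version.
The next lemma is the key to Theorem~\ref{thm:add}(ii).

\begin{lemma}\label{lem:filter}
If $D=I_d$, then $\bigl\|\sup_{n\le t\le n+1}|\int_n^t\hat X_s\,\d s|\bigr\|_p\lesssim\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sewing}, it suffices to show that
\begin{equation}\label{eq:condY}
    \|\E(X_t\mid\Y_s)\|_p\lesssim\frac{\sqrt\tau}J\bigl(\e^{-(t-s)/\tau}+\sqrt\tau\bigr),\qquad 0\le s\le t .
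\end{equation}
Fix $t$ and write $\xi=\xi^{(1)}$.
The law of $(\theta,\xi^{(j)})$ does not depend on $j$, so $\hat X_t=\E\bigl((f-\bar f)(\bar\theta_t,\xi_t)\mid\Y_t\bigr)$.

\emph{Step 1: integration by parts.}
Let $\psi=\int_0^1\mathcal M_r(\mathrm D_\xi f)\,\d r$.
This is the $\xi$-derivative of the solution to the Poisson equation for the Ornstein--Uhlenbeck generator with right-hand side $f-\bar f$.
Thus $f-\bar f=\psi\,\xi-\nabla_\xi\cdot\psi$, with the divergence taken row by row.
Moreover, $\psi$ satisfies the bounds~\eqref{eq:f2}.
We claim that
\begin{equation}\label{eq:score}
    \hat X_t=\E\bigl(\psi(\bar\theta_t,\xi_t)\,S\mid\Y_t\bigr),\qquad
    S=\frac1{\sqrt2J}\int_0^tr(u,t)\,\mathrm D_\xi f(\bar\theta_u,\xi_u)^\tp\,\d w_u .
\end{equation}
Given $\Xi$, the drift $F_u=F(\bar\theta_u,\Xi_u)$ has linear growth in $\theta$, so Girsanov's theorem applies.
Let $\Q$ be the law under which $(\theta-\theta_0)/\sqrt2$ is a Brownian motion independent of $\Xi$.
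On $[0,t]$, the law of $(\theta,\Xi)$ has density
\[
    \mathcal E=\exp\Bigl(\frac12\int_0^tF_u\cdot\d\theta_u-\frac14\int_0^t|F_u|^2\,\d u\Bigr)
\]
with respect to $\Q$.
Write $\xi_u=r(u,t)\xi_t+\xi'_u$.
Under $\Q$, the standard Gaussian vector $\xi_t$ is independent of $(\theta,\xi',\xi^{(2)},\dots,\xi^{(J)})$.
Freeze the latter variables and regard $\mathcal E$ as a function of $\xi_t$.
Since $\mathrm D_\xi f$ is locally Lipschitz, Kolmogorov's criterion provides a $C^1$ version of this function, and
\[
    \nabla_{\xi_t}\log\mathcal E=\frac1{2J}\int_0^tr(u,t)\,\mathrm D_\xi f(\bar\theta_u,\xi_u)^\tp(\d\theta_u-F_u\,\d u)=S .
\]
For bounded $\Y_t$-measurable $Z$, Gaussian integration by parts in $\xi_t$ then gives
\[
    \E_\Q\bigl(Z\,\mathcal E\,(\psi\,\xi_t-\nabla_\xi\cdot\psi)\bigr)=\E_\Q\bigl(Z\,\mathcal E\,\psi\,S\bigr).
\]
To justify this, insert a cutoff in $\xi_t$ and remove it by dominated convergence, using that $|\psi|(1+|S|)$ and $|f-\bar f|$ are $\Prob$-integrable.
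This proves~\eqref{eq:score}.

\emph{Step 2: estimates.}
Let $t_k=t-k\tau$, and let $S_k$ be the part of the integral $S$ over $[t_{k+1},t_k]\cap[0,t]$.
By~\eqref{eq:f2}, \eqref{eq:r} and the Burkholder--Davis--Gundy inequality, $\|S_k\|_{2p}\lesssim\e^{-k}\sqrt\tau/J$.
We split
\[
    \psi(\bar\theta_t,\xi_t)\,S=\sum_k\bigl(\psi(\bar\theta_t,\xi_t)-\psi(\bar\theta_{t_{k+1}},\xi_t)\bigr)S_k+\sum_k\psi(\bar\theta_{t_{k+1}},\xi_t)\,S_k .
\]
By~\eqref{eq:incr}, the first sum has $L^p$ norm at most $C\sum_k(k+1)\e^{-k}\tau/J\lesssim\tau/J$.
Next, $w$ is a Brownian motion for the filtration $\F_u\vee\sigma(\Xi)$.
The terms of the second sum with $t_{k+1}\ge s$ therefore have zero mean given $\F_s\vee\sigma(\Xi)$, and hence given $\Y_s$.
The other terms contribute at most $C\e^{-(t-s)/\tau}\sqrt\tau/J$.
This proves~\eqref{eq:condY}.
\end{proof}

\subsection{Coupling of the Multiplicative Noise}

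\begin{lemma}\label{lem:kmt}
Let $D=C(\Xi)$ and let $\eps$ be small.
On an extension of the probability space there is a Brownian motion $B$ such that, for every $n$, the process $B_{n+\cdot}-B_n$ is independent of $\theta_n$ and
\[
    \Bigl\|\sup_{n\le t\le n+1}|(M_t-M_n)-(B_t-B_n)|\Bigr\|_p\lesssim\sqrt\eps\,\Lambda .
\]
\end{lemma}
\begin{proof}
We construct the coupling on $[0,1]$ conditionally on $\Xi$, in such a way that $B$ is a standard Brownian motion given $\Xi$.
Repeating the construction on each unit interval, independently given $\Xi$, proves the lemma.

Choose $k_*$ such that $h=2^{-k_*}\in[\eps\Lambda,2\eps\Lambda)$.
We work in $L^q$ with $q=\Lambda\ge p$, and the constants in this proof do not depend on $q$.
Since $2^{k_*}\le\e^\Lambda$, the maximum of $2^{k_*}$ random variables has $L^q$ norm at most $\e$ times the largest of their norms.

\emph{Step 1: scales below $h$.}
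Let $I$ be an interval of length $h$.
By Lemma~\ref{lem:chaos},
\[
    \Bigl\|\int_I\tr C(\Xi_s)\,\d s\Bigr\|_q\lesssim h+\sqrt{q\eps h}+q\eps\lesssim h .
\]
Given $\Xi$, the process $M$ is a Gaussian martingale.
By Doob's inequality, its oscillation on $I$ has $L^q$ norm at most $C\sqrt{qh}\lesssim\sqrt\eps\Lambda$, and the same holds for $B$.
It therefore suffices to couple $M$ and $B$ on the grid of mesh $h$.

\emph{Step 2: the coupling.}
Let $\mathsf P_k$ be the orthogonal projection of $L^2([0,1],\R^d)$ onto the functions that are constant on dyadic intervals of length $2^{-k}$.
Let $\mathcal H$ be the range of $\mathsf P_{k_*}$, and let $\mathsf E$ denote multiplication by $E_s$.
The derivative of the piecewise linear interpolation of $B$ on the grid is a standard Gaussian vector $Z\in\mathcal H$.
Given $\Xi$, the corresponding vector for $M$ is centered Gaussian with covariance $I+\mathsf P_{k_*}\mathsf E\,\mathsf P_{k_*}$.
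Define
\[
    \mathsf A=\frac12\mathsf P_0\mathsf E\,\mathsf P_0+\frac12\sum_{k=1}^{k_*}(\mathsf P_k-\mathsf P_{k-1})\,\mathsf E\,(\mathsf P_k+\mathsf P_{k-1}).
\]
The sum $\mathsf A+\mathsf A^*$ telescopes to $\mathsf P_{k_*}\mathsf E\,\mathsf P_{k_*}$.
Take $B$ independent of $\Xi$, and apply Lemma~\ref{lem:gauss} on $\mathcal H$ with the norm $\max_t|\int_0^t\phi|$.
This defines the grid values of $M$, with the correct law given $\Xi$.
We then draw $w$ from its conditional law given $\Xi$ and these values.
The resulting coupling satisfies
\[
    \bigl\|\max_t|M_t-B_t|\bigr\|_q\le2\bigl\|\max_t|Y_t|\bigr\|_q,\qquad Y_t=\int_0^t(\mathsf AZ)(s)\,\d s,
\]
with maxima over the grid.
It remains to prove that $\|Y_t\|_q\lesssim\sqrt\eps\Lambda$ for each fixed $t$.

\emph{Step 3: the bound on $Y_t$.}
For $1\le k\le k_*$, let $I'$ and $I''$ be the two halves of a dyadic interval of length $2^{1-k}$ containing $t$.
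For any $\phi$,
\[
    \int_0^t(\mathsf P_k-\mathsf P_{k-1})\phi=\lambda\Bigl(\int_{I'}\phi-\int_{I''}\phi\Bigr),\qquad\text{with }\lambda=\lambda(k,t)\in[0,\tfrac12].
\]
Let $Z_I=|I|^{-1/2}\int_I\d B$.
On $I'$, the function $\frac12(\mathsf P_k+\mathsf P_{k-1})Z$ equals $|I'|^{-1/2}(3Z_{I'}+Z_{I''})/4$, and symmetrically on $I''$.
Let $\mathcal I$ consist of $[0,1]$ and of the intervals $I',I''$ for all $k$.
Then
\[
    Y_t=\int_0^1E_s\,a(s)\,\d s,\qquad a=\sum_{I\in\mathcal I}\frac{\mathbf 1_I}{\sqrt{|I|}}\,N_I,
\]
where the vectors $N_I$ depend only on $B$ and satisfy $\sum_I|N_I|^2\le4\mathcal Z^2$, with $\mathcal Z^2=\sum_{I\in\mathcal I}|Z_I|^2$.

The family $\mathcal I$ has at most two intervals per level.
For intervals of levels $k$ and $k'$, the inner product of the functions $\mathbf 1_I/\sqrt{|I|}$ is at most $2^{-|k-k'|/2}$.
The Gram matrix of these functions therefore has bounded operator norm.
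This has two consequences.
First, $\|a\|_{L^2}\lesssim\mathcal Z$, while summing a geometric series gives $\|a\|_{L^\infty}\lesssim h^{-1/2}\mathcal Z$.
Second, $(Z_I)_{I\in\mathcal I}$ is a Gaussian vector of dimension $O(\Lambda)$ with bounded covariance, so $\|\mathcal Z\|_q\lesssim\sqrt\Lambda$.
Applying Lemma~\ref{lem:chaos} to each component of $Y_t$, conditionally on $B$, we conclude that
\[
    \|Y_t\|_q\lesssim\bigl(\sqrt{q\eps}+q\eps h^{-1/2}\bigr)\|\mathcal Z\|_q\lesssim\sqrt\eps\,\Lambda .\qedhere
\]
\end{proof}

\subsection{The Upper Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:add} and~\ref{thm:mult}]
In each case we rewrite~\eqref{eq:decomp} as
\[
    \theta_t=\theta_0+\int_0^t\bar f(\bar\theta_s)\,\d s+\sqrt2B_t+R_t,\qquad
    \Bigl\|\sup_{n\le t\le n+1}|R_t-R_n|\Bigr\|_p\lesssim\rho,
\]
where $B$ is a Brownian motion whose increments after time $n$ are independent of $\theta_n$.
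\begin{itemize}
    \item For Theorem~\ref{thm:add}(i), take $B=w$ and $R_t=\int_0^tX_s\,\d s$.
    Lemma~\ref{lem:drift} gives $\rho=\sqrt\eps$.
    \item For Theorem~\ref{thm:add}(ii), take $R_t=\int_0^t\hat X_s\,\d s$ and $B_t=w_t+2^{-1/2}\int_0^t(X_s-\hat X_s)\,\d s$.
    By~\eqref{eq:decomp}, $B$ is adapted to $(\Y_t)$.
    Its increments have zero mean given the past of $\theta$, and its quadratic variation is $tI_d$.
    By L\'evy's theorem it is a $(\Y_t)$-Brownian motion.
    Lemma~\ref{lem:filter} gives $\rho=\eps$.
    \item For Theorem~\ref{thm:mult}, take $B$ from Lemma~\ref{lem:kmt} and $R_t=\int_0^tX_s\,\d s+\sqrt2(M_t-B_t)$.
    Lemmas~\ref{lem:drift} and~\ref{lem:kmt} give $\rho=\sqrt\eps\Lambda$.
\end{itemize}
Let $\vartheta^n$ solve the Langevin equation driven by $B$ on $[n,n+T]$, with $\vartheta^n_n=\theta_n$. Then
\begin{align*}
    \theta_t-\vartheta^n_t={}&\int_n^t\bigl(\bar f(\theta_{\ul s})-\bar f(\vartheta^n_{\ul s})\bigr)\,\d s+(R_t-R_n)\\
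    &+\int_n^t\bigl(\bar f(\vartheta^n_{\ul s})-\bar f(\vartheta^n_s)\bigr)\,\d s+\int_n^t(\bar f+\nabla\Phi)(\vartheta^n_s)\,\d s .
\end{align*}
The last two integrals involve only the Langevin dynamics.
By Lemma~\ref{lem:davie} and~\eqref{eq:bias}, their suprema over $t$ have $L^p$ norms $O(\Delta)$ and $O(\sigma^2)$ respectively.
Since $\bar f$ is Lipschitz, Gr\"onwall's inequality, applied path by path, yields
\begin{equation}\label{eq:local}
    \Bigl\|\sup_{n\le t\le n+T}|\theta_t-\vartheta^n_t|\Bigr\|_p\lesssim\rho+\Delta+\sigma^2 .
\end{equation}
The theorems are the case $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
By Lemma~\ref{lem:moments}, the estimate~\eqref{eq:local} is uniform in $n$.
Let $\mathcal R=\rho+\Delta+\sigma^2$ and $\mu_n=\Law(\theta_n)$, so that $W_p(\mu_{n+1},\mu_nP_1)\lesssim\mathcal R$.
By Proposition~\ref{prop:contraction},
\[
    W_p(\mu_n,\mu_0P_n)\le\sum_{k=0}^{n-1}W_p\bigl(\mu_{k+1}P_{n-k-1},\mu_kP_1P_{n-k-1}\bigr)\lesssim\sum_{k=0}^{n-1}\e^{-c(n-k-1)}\mathcal R\lesssim\mathcal R .
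\]
Couple $\vartheta^n_n$ and $\vartheta_n$ optimally, and drive both processes by the same Brownian motion afterwards.
This gives $\W_p^{[n,n+T+1]}(\vartheta^n,\vartheta)\lesssim\mathcal R$.
Combined with~\eqref{eq:local} on the same interval, with $n=\lfloor t\rfloor$, it proves the first estimate.
The second follows because $W_p(\mu_0P_t,\pi_*)\lesssim\e^{-ct}$, again by Proposition~\ref{prop:contraction}.
\end{proof}

\subsection{The Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We take $\ell(z)=\frac12|z|^2$.
The first two problems have $G(x)=x$, with $\theta_0=0$ and $\theta_0=1$.
The third has $G(x)=(\sin x,x)$ and $\theta_0=\pi/4$.
Let $\W$ be the largest of the three distances $\W_2^{[0,1]}$.
Lemma~\ref{lem:filter} gives
\begin{equation}\label{eq:meanX}
    \sup_{t\le1}\Bigl|\E\int_0^tX_s\,\d s\Bigr|\lesssim\eps .
\end{equation}

\emph{The term $\eps$.}
For $G(x)=x$ we have $\theta_1=\Pi\,\theta_0+Z$, where $Z$ does not depend on $\theta_0$ and $\E(Z\mid\Xi)=0$.
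Let $Y=E([0,1])$.
If $\Delta=0$, then $\Pi=\e^{-1-Y}$.
Otherwise $\Pi=\prod_{0\le k<1/\Delta}(1-a_k)$ with $a_k=\Delta C(\Xi_{k\Delta})$, and
$|\Pi-\e^{-1-Y}|\le\e^{1+Y}\sum_ka_k^2$.
By Lemma~\ref{lem:chaos}, in both cases
\[
    \|\Pi-\e^{-1}(1-Y)\|_2\lesssim\Delta+\eps .
\]
Moreover, $\Var Y=\frac2J\int_0^1\!\int_0^1r^2\ge c\eps$ by~\eqref{eq:r}.
For small $\eps$, we deduce that
\begin{equation}\label{eq:varPi}
    \eps\lesssim\Var\Pi+\Delta^2 .
\end{equation}
The variances of $\theta_1$ in the first two problems differ by $\Var\Pi$, whereas those of $\vartheta_1$ coincide.
The standard deviation is $1$-Lipschitz for $W_2$, and all these variances are bounded.
Thus $\Var\Pi\lesssim\W$, and so $\eps\lesssim\W+\Delta^2$.

\emph{The term $\Delta$.}
In the second problem, $\E\theta_t=1-\int_0^t\E\theta_{\ul s}\,\d s+O(\eps)$ by~\eqref{eq:meanX}.
For $\Delta>0$ this gives $\E\theta_1=(1-\Delta)^{1/\Delta}+O(\eps)$, while $\E\vartheta_1=\e^{-1}$.
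Hence $\Delta\lesssim\W+\eps$.

\emph{The term $\sigma^2$.}
In the third problem, $(\bar f+\Phi')(x)=\frac12(1-\e^{-\sigma^2/2})\sin2x$.
There is $t_0\in(0,1]$, independent of the parameters, such that $\E\sin2\theta_s\ge\frac12$ for $s\le t_0$.
The functional $\Psi(\omega)=\omega_{t_0}-\omega_0+\int_0^{t_0}\Phi'(\omega_s)\,\d s$ is Lipschitz for the uniform norm, and $\E\Psi(\vartheta)=0$.
It\^o's formula gives $\E(\bar f(\theta_s)-\bar f(\bar\theta_s))=O(\Delta)$.
By~\eqref{eq:decomp} and~\eqref{eq:meanX}, it follows that $\E\Psi(\theta)\ge c\sigma^2-C(\eps+\Delta)$.
Hence $\sigma^2\lesssim\W+\eps+\Delta$.

For small $\Delta$, the three inequalities combine to $\eps+\Delta+\sigma^2\lesssim\W$.
If $B=w$, then in the second problem $\E(\theta_1-\vartheta_1\mid\Xi)=\Pi-\e^{-1}$, so $\|\theta_1-\vartheta_1\|_2^2\ge\Var\Pi$.
The second claim follows from~\eqref{eq:varPi} and the first.
\end{proof}

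\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
The hypothesis gives $\eps\Lambda\ge\tau/c_*$.
For $c_*\le1$ we can therefore choose $h\in[\eps\Lambda,2\eps\Lambda]$ with $\ul h=h$.
Let $N=\lfloor1/h\rfloor$, and let $\Psi(\omega)$ be the largest of the distances $|\omega^1_{(k+1)h}-\omega^1_{kh}|$, $0\le k<N$, travelled by the first coordinate.
This functional is $2$-Lipschitz for the uniform distance.

We bound maxima over $k$ by $\ell^4$ norms and use~\eqref{eq:incr}.
The drift then contributes $O(h^{3/4})$ in $L^4$ to $\Psi(\theta)$ and to $\Psi(\vartheta)$, which is negligible compared with $\sqrt{h\Lambda}$.
In the same way, the largest increment tends to zero in probability, so on the torus we may compute with lifts.
By a union bound, $\Prob(\Psi(B)>\sqrt{2h\Lambda})\le2N\e^{-\Lambda}\le2/\Lambda$.
It thus suffices to find an absolute constant $\alpha>0$ such that
\begin{equation}\label{eq:ER}
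    \Prob\bigl(\Psi(M)\ge\sqrt{2(1+\alpha)h\Lambda}\bigr)\to1\qquad\text{as }\eps\to0 .
\end{equation}
Indeed, under any coupling we then have $\Psi(\theta)-\Psi(\vartheta)\ge c\sqrt{h\Lambda}\ge c\sqrt\eps\Lambda$ with probability tending to one.
In the rest of the proof, all constants are absolute.

Given $\F_{kh}$ and $\Xi$, the increment $M^1_{(k+1)h}-M^1_{kh}$ is centered Gaussian with variance
\[
    V=\frac1J\sum_{j=1}^J\int_0^h\bigl(\xi^{(j),1}_{kh+s}\bigr)^2\,\d s .
\]
Given $\F_{kh}$, the $J$ processes in this formula are deterministic shifts of independent centered Gaussian processes with covariance $r(s,t)-r(0,s)r(0,t)$.
Anderson's inequality~\cite{Anderson} states that shifting a centered Gaussian vector can only decrease the probability of a symmetric convex set.
Hence $\Prob(V\ge u\mid\F_{kh})\ge\Prob(V_0\ge u)$, where
\[
    V_0=\frac1J\sum_{j=1}^J\sum_i\mu_i\zeta_{ij}^2 .
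\]
Here the $\zeta_{ij}$ are independent standard Gaussian variables, and the $\mu_i$ are the eigenvalues of the covariance operator on $L^2(0,h)$.
The rank-one part of this operator has trace $O(\tau)$, and $h/\tau\ge1/c_*$.
If $c_*$ is small, \eqref{eq:r} therefore gives
\[
    0\le\mu_i\le C\tau,\qquad\sum_i\mu_i\ge h-C\tau,\qquad \frac{4\tau h}{C_1}\le\sum_i\mu_i^2\le C\tau h,
\]
for some constant $C_1$.

Let $\alpha\le\frac12$, and let $\Q$ be the law under which $\zeta_{ij}$ has variance $1+C_1\alpha\mu_i/\tau$ instead.
If $c_*$ is small in terms of $\alpha$, then $\E_\Q V_0\ge(1+3\alpha)h$.
Also $\Var_\Q V_0\le C\eps h\le Ch^2/\Lambda$.
The event $A=\{V_0\ge(1+2\alpha)h\}$ thus satisfies $\Q(A)\ge\frac12$ for small $\eps$.
The relative entropy satisfies
\[
    \mathrm{KL}(\Q\,|\,\Prob)\le\frac J4\sum_i(C_1\alpha\mu_i/\tau)^2\le C\alpha^2\Lambda .
\]
From the inequality $\Q(A)\log(1/\Prob(A))\le\mathrm{KL}(\Q\,|\,\Prob)+\log2$ we get $\Prob(A)\ge\frac14\e^{-C\alpha^2\Lambda}$.
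Since $(1+\alpha)/(1+2\alpha)\le1-\alpha/2$, the Gaussian tail bound yields
\[
    \Prob\Bigl(|M^1_{(k+1)h}-M^1_{kh}|\ge\sqrt{2(1+\alpha)h\Lambda}\;\Big|\;\F_{kh}\Bigr)
    \ge c\Lambda^{-1/2}\e^{-(1-\alpha/2+C\alpha^2)\Lambda}.
\]
Fix $\alpha$ so small that $C\alpha^2\le\alpha/8$.
For small $\eps$, the right-hand side is at least $\eps^{1-\alpha/4}$.
The event in~\eqref{eq:ER} then fails with probability at most $\exp(-N\eps^{1-\alpha/4})$, which tends to zero.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}\label{lem:chaos}
Let $a$ be a deterministic, bounded, compactly supported function of time with values in $\R^{d\times d}$, and let $Y=\int a(s):E_s\,\d s$.
With absolute constants,
\begin{align*}
    \log\E\e^{Y}&\le C\eps\|a\|_{L^2}^2&&\text{if }\eps\|a\|_{L^\infty}\le c,\\
    \|Y\|_q&\le C\bigl(\sqrt{q\eps}\,\|a\|_{L^2}+q\eps\|a\|_{L^\infty}\bigr)&&\text{for all }q\ge1 .
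\end{align*}
\end{lemma}
\begin{proof}
We may assume that $a$ is symmetric.
Let $\mathsf K$ be the integral operator with kernel $r(s,t)I_d$, whose norm is at most $2\e\tau$ by~\eqref{eq:r}.
Then $Y$ has the law of $\frac1J\sum_{j,i}\mu_i(\zeta_{ij}^2-1)$, where the $\zeta_{ij}$ are independent standard Gaussian variables and the $\mu_i$ are the eigenvalues of $\mathsf K^{1/2}a\mathsf K^{1/2}$.
We have $|\mu_i|\le2\e\tau\|a\|_{L^\infty}$ and
\[
    \sum_i\mu_i^2=\iint r(s,t)^2\,a(s):a(t)\,\d s\,\d t\le C\tau\|a\|_{L^2}^2 .
\]
The first bound follows from $\log\E\e^{u(\zeta_{ij}^2-1)}\le2u^2$ for $|u|\le\frac14$.
Applied to multiples of $a$, it gives Bernstein's tail bound, and the second bound follows by integration.
\end{proof}

\begin{lemma}\label{lem:moments}
Let Assumption~\ref{as:reg} hold and let $q\ge1$.
If $\eps$ is small enough, then $\sup_{t\le T}\|\wt{\theta_t}\|_q\le C(q,T)$ for every $T$.
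If Assumption~\ref{as:conf} also holds and $\eps,\Delta$ are small enough, the bound is independent of $T$.
\end{lemma}
\begin{proof}
On the torus $\wt\cdot$ is bounded, so we consider $\R^d$.
Let $L$ be a Lipschitz constant for $\nabla\Phi$ with $|\nabla\Phi(x)|\le L(1+|x|)$.
For an interval $I=[s,s']$ with $\ul s=s$, set
\[
    a_I=L\int_I\tr C(\Xi_t)\,\d t,\qquad
    Y_I=\sqrt2\sup_{t\in I}|M_t-M_s|+\frac CJ\sum_j\int_I\bigl(1+|\xi_t^{(j)}|\bigr)^4\,\d t .
\]
Each moment of $Y_I$ is bounded in terms of $|I|$.
By Lemma~\ref{lem:chaos}, so is any given moment of $\e^{a_I}$ when $\eps$ is small.
By~\eqref{eq:f1} and Gr\"onwall's inequality,
\begin{equation}\label{eq:gron}
    \sup_{t\in I}|\theta_t-\theta_s|\le\bigl(Y_I+a_I(1+|\theta_s|)\bigr)\e^{a_I}.
\end{equation}
Taking $I=[0,T]$ proves the first claim.

Under Assumption~\ref{as:conf}, we have $\langle\nabla\Phi(x),x\rangle\ge\frac\kappa2|x|^2-C$.
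Hence $|x-h\nabla\Phi(x)|\le(1-\kappa h/4)|x|+C$ for all $h$ below a small constant $h_0$.
For $\Delta\le h_0$, choose $h\in[h_0/2,h_0]$ with $\ul h=h$, and let $I=I_k=[kh,(k+1)h]$ and $x=\theta_{kh}$.
Then
\[
    \bigl|\theta_{(k+1)h}-x+h\nabla\Phi(x)+E(I)\nabla\Phi(x)\bigr|\le a_I\sup_{t\in I}|\theta_t-x|+Y_I .
\]
With~\eqref{eq:gron}, this gives
\begin{equation}\label{eq:rec}
    1+|\theta_{(k+1)h}|\le\Theta_k(1+|\theta_{kh}|)+C(1+Y_I)\e^{2a_I},\qquad
    \Theta_k=1-\frac{\kappa h}4+L|E(I)|+a_I^2\e^{a_I}.
\end{equation}
Since $a_I\lesssim h+|E(I)|$, we have $\Theta_k\le1-\kappa h/4+Ch^2+C(\e^{C|E(I)|}-1)$.
For small $h_0$, Bernoulli's inequality then yields $\Theta_k\le\exp(-\kappa h/8+C|E(I_k)|)$.

Consider $n$ consecutive intervals.
Bound each $|E(I_k)|$ by the sum of the absolute values of its entries, and sum Lemma~\ref{lem:chaos} over the $2^{d^2n}$ choices of signs.
We obtain $\E\exp(\eps^{-1/2}\sum_k|E(I_k)|)\le\e^{Cn}$.
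By Jensen's inequality, for small $\eps$,
\[
    \Bigl\|\prod_k\Theta_k\Bigr\|_{2q}\le\exp\bigl(-n\kappa h/8+Cn\sqrt\eps\bigr)\le\e^{-n\kappa h/16}.
\]
Iterating~\eqref{eq:rec} and using the Cauchy--Schwarz inequality, we find that $\sup_k\|\theta_{kh}\|_q\lesssim1$.
Intermediate times are covered by~\eqref{eq:gron}, after doubling $q$.
\end{proof}

The proof of the next lemma is the dyadic martingale argument behind the stochastic sewing lemma~\cite{Le}.

\begin{lemma}\label{lem:sewing}
Let $p>2$, and let $(U_t)_{t\in[0,1]}$ be progressively measurable for a filtration $(\mathcal G_t)$.
If $\|\E(U_t\mid\mathcal G_s)\|_p\le a(\e^{-(t-s)/\tau}+\sqrt\tau)$ for all $s\le t$, then
$\bigl\|\sup_{t\le1}|\int_0^tU_s\,\d s|\bigr\|_p\le C_p\,a\sqrt\tau$.
\end{lemma}
\begin{proof}
Fix an interval of length $l$, and let $A$ be the integral of $U$ over it.
Divide it into $2^k$ equal intervals $I$, and set $A_k=\sum_I\E(\int_IU\mid\mathcal G_{\min I})$.
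Each term has $L^p$ norm at most $\omega(|I|)$, where $\omega(h)=a(\min(h,\tau)+h\sqrt\tau)$.
Both $A-A_k$ and $A_{k+1}-A_k$ are sums of $2^k$ martingale differences.
By Burkholder's inequality,
\[
    \|A-A_k\|_p\lesssim2^{-k/2}a\to0,\qquad\|A_{k+1}-A_k\|_p\lesssim2^{k/2}\omega(2^{-k}l).
\]
Hence $\|A\|_p\lesssim\sum_{k\ge0}2^{k/2}\omega(2^{-k}l)\lesssim a\sqrt{\tau l}$.
Kolmogorov's continuity theorem concludes the proof.
\end{proof}

We next use Davie's estimate~\cite[Proposition~2.1]{Davie}.
It states that, for a standard Brownian motion $W$, a bounded Borel function $g$ on $[0,1]\times\R^d$, $z\in\R^d$ and $q<\infty$,
\begin{equation}\label{eq:davie}
    \Bigl\|\int_0^1\bigl(g(s,W_s+z)-g(s,W_s)\bigr)\,\d s\Bigr\|_q\le C_q\|g\|_{L^\infty}|z| .
\end{equation}

\begin{lemma}\label{lem:davie}
Let $\nabla\Phi$ be Lipschitz, and let $\vartheta$ solve the Langevin equation with an arbitrary initial law.
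If $g(s,x)$ is bounded, Borel, and Lipschitz in $x$ uniformly in $s$, and if $\phi$ is Lipschitz, then
\begin{align}
    \Bigl\|\sup_{t\le T}\Bigl|\int_0^t\nabla g(s,\vartheta_s)\,\d s\Bigr|\Bigr\|_p&\lesssim\|g\|_{L^\infty},\label{eq:d1}\\
    \Bigl\|\sup_{t\le T}\Bigl|\int_0^t\bigl(\phi(\vartheta_s)-\phi(\vartheta_{\ul s})\bigr)\,\d s\Bigr|\Bigr\|_p&\lesssim\Delta\,\Lip(\phi)\,\|\wt{\vartheta_0}\|_p .\label{eq:d2}
\end{align}
\end{lemma}
\begin{proof}
Divide~\eqref{eq:davie} by $|z|$, let $z\to0$, and use Brownian scaling.
This gives
\[
    \Bigl\|\int_0^l\nabla g(s,\sqrt2W_s)\,\d s\Bigr\|_{2p}\lesssim\sqrt l\,\|g\|_{L^\infty}.
\]
Now condition on $\vartheta_u=x$, and let $x_s$ solve $\dot x_s=-\nabla\Phi(x_s)$ with $x_0=x$.
The process $Y_s=\vartheta_{u+s}-x_s$ has a drift bounded by $C|Y_s|$.
For $l$ below a fixed constant, Girsanov's theorem shows that its law on $[0,l]$ has a density with respect to that of $\sqrt2W$, bounded in $L^2$ uniformly in $x$.
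Apply the previous display to $g(u+s,x_s+\cdot)$ and use the Cauchy--Schwarz inequality.
We obtain $\|\int_u^{u+l}\nabla g(s,\vartheta_s)\,\d s\|_p\lesssim\sqrt l\,\|g\|_{L^\infty}$, and~\eqref{eq:d1} follows from Kolmogorov's theorem.

For~\eqref{eq:d2}, we may assume by mollification that $\phi$ is smooth with bounded second derivatives.
Let $\chi(s)=\ul s+\Delta-s\in[0,\Delta]$.
At a grid time $t$, the integral in~\eqref{eq:d2} equals
\[
    \int_0^t\chi(s)\,\d\phi(\vartheta_s)
    =\int_0^t\chi(s)\,\nabla\phi(\vartheta_s)\cdot\d\vartheta_s+\sum_{i=1}^d\int_0^t\partial_i\bigl(\chi(s)\partial_i\phi\bigr)(\vartheta_s)\,\d s .
\]
The first term is controlled by the Burkholder--Davis--Gundy inequality and the bound $\|\sup_{s\le T}|\vartheta_s-\vartheta_0|\|_p\lesssim\|\wt{\vartheta_0}\|_p$.
The second is controlled by~\eqref{eq:d1}.
Between grid times, the integral changes by at most $2\Delta\Lip(\phi)\sup_{s\le T}|\vartheta_s-\vartheta_0|$.
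\end{proof}

\begin{lemma}\label{lem:gauss}
Let $Z$ be a standard Gaussian vector in a Euclidean space, and let $\mathsf A$ be a linear map such that $I+\mathsf A+\mathsf A^*\succeq0$.
There is a linear map $\mathsf S$, depending measurably on $\mathsf A$, such that $\mathsf SZ\sim\mathcal N(0,I+\mathsf A+\mathsf A^*)$ and
\[
    \bigl\|\,|\mathsf SZ-Z|_*\bigr\|_q\le2\,\bigl\|\,|\mathsf AZ|_*\bigr\|_q
\]
for every norm $|\cdot|_*$ and every $q\ge1$.
\end{lemma}
\begin{proof}
For $0\le u<1$, let $\mathsf K_u=I+u(\mathsf A+\mathsf A^*)\succeq(1-u)I$.
Let $\mathsf S_u$ solve $\dot{\mathsf S}_u=\mathsf A\mathsf K_u^{-1}\mathsf S_u$ with $\mathsf S_0=I$.
Both $\mathsf S_u\mathsf S_u^*$ and $\mathsf K_u$ solve the linear equation $\dot{\mathsf Y}=\mathsf A\mathsf K_u^{-1}\mathsf Y+\mathsf Y\mathsf K_u^{-1}\mathsf A^*$ with $\mathsf Y_0=I$, so they are equal.
Consequently $\mathsf K_u^{-1}\mathsf S_uZ$ has covariance $\mathsf K_u^{-1}\preceq(1-u)^{-1}I$.
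Adding to it a suitable independent centered Gaussian vector gives the law of $(1-u)^{-1/2}Z$.
By Jensen's inequality,
\[
    \bigl\|\,|\dot{\mathsf S}_uZ|_*\bigr\|_q\le(1-u)^{-1/2}\bigl\|\,|\mathsf AZ|_*\bigr\|_q .
\]
Integrating in $u$ shows that $\mathsf S=\lim_{u\to1}\mathsf S_u$ exists and satisfies the bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:contraction}}\label{app:contraction}
Mollifying $\Phi$ preserves the Lipschitz constant of $\nabla\Phi$ and Assumption~\ref{as:conf}.
The constants below depend only on these and on $d$ and $p$, so we may assume that $\Phi$ is smooth.
Let $q=p/(p-1)$.
For an integer $n\ge0$, let $\gamma_n$ be the best constant in the pointwise inequality
\begin{equation}\label{eq:grad}
    |\nabla P_n\phi|\le\gamma_n\bigl(P_n|\nabla\phi|^q\bigr)^{1/q},\qquad\phi\in C^1_b .
\end{equation}
It is finite because the Jacobian $\mathrm D_x\vartheta_n$ of the flow is bounded.
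For $n\ge1$, the inequality extends by approximation to bounded Lipschitz functions.
By Kuwada's duality theorem~\cite[Theorem~2.2]{Kuwada}, it is then equivalent to $W_p(\mu P_n,\nu P_n)\le\gamma_nW_p(\mu,\nu)$ for all $\mu,\nu$.
The synchronous coupling covers fractional times, so it suffices to show that $\gamma_n\lesssim\e^{-cn}$.
Fix a starting point $\vartheta_0=x$.

\emph{Step 1: the gradient is bounded by a small multiple of the fluctuation.}
The Bismut--Elworthy--Li formula~\cite{EL} states that, for $n\ge1$ and bounded measurable $\phi$,
\[
    \nabla P_n\phi(x)=\E\bigl(\phi(\vartheta_n)\,\mathsf N\bigr),\qquad\mathsf N=\frac1{\sqrt2}\int_0^1(\mathrm D_x\vartheta_s)^\tp\,\d B_s .
\]
The vector $\mathsf N$ is centered, with moments bounded uniformly in $x$.
In particular $\Lip(P_1\phi)\lesssim\|\phi\|_{L^\infty}$.
On $\R^d$, Eberle's theorem~\cite{Eberle} gives $\Lip(P_t\phi)\lesssim\e^{-ct}\Lip(\phi)$ under our hypotheses.
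On $\T^d$, Doeblin's condition shows that the oscillation of $P_t\phi$ decays exponentially.
In both cases $\|\nabla P_n\phi\|_{L^\infty}\lesssim\e^{-cn}\|\phi\|_{L^\infty}$.

By duality, $\mathsf N_n=\E(\mathsf N\mid\vartheta_n)$ satisfies $\|\mathsf N_n\|_1\lesssim\e^{-cn}$.
Since $\|\mathsf N_n\|_{2p}\lesssim1$, interpolation gives $\|\mathsf N_n\|_p\lesssim\e^{-c'n}$ with $c'=c/(2p-1)$.
As $\mathsf N_n$ is centered, H\"older's inequality yields
\begin{equation}\label{eq:step1}
    |\nabla P_n\phi(x)|\lesssim\e^{-c'n}\,\|\phi(\vartheta_n)-P_n\phi(x)\|_q .
\end{equation}

\emph{Step 2: the fluctuation is bounded by the earlier constants.}
The Gaussian Poincar\'e inequality $\|U-\E U\|_q\le C_q\|\nabla U\|_q$ holds with a constant independent of the dimension~\cite{Pisier}, and hence on Wiener space.
The Malliavin derivative of $\vartheta_1$ is bounded, so
\[
    \|g(\vartheta_1)-P_1g(x)\|_q\lesssim\|\nabla g(\vartheta_1)\|_q,\qquad g\in C_b^1,
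\]
uniformly in $x$.
Write
\[
    \phi(\vartheta_n)-P_n\phi(x)=\sum_{k=0}^{n-1}\bigl(P_k\phi(\vartheta_{n-k})-P_{k+1}\phi(\vartheta_{n-k-1})\bigr).
\]
Apply the previous inequality to $g=P_k\phi$, conditionally on $\vartheta_{n-k-1}$, and then use~\eqref{eq:grad} at time $k$.
This gives
\begin{equation}\label{eq:step2}
    \|\phi(\vartheta_n)-P_n\phi(x)\|_q\lesssim\sum_{k=0}^{n-1}\|\nabla P_k\phi(\vartheta_{n-k})\|_q\le\sum_{k=0}^{n-1}\gamma_k\,\bigl(P_n|\nabla\phi|^q(x)\bigr)^{1/q}.
\end{equation}

\emph{Step 3: conclusion.}
Let $s_n=\sum_{k<n}\gamma_k$.
By~\eqref{eq:step1} and~\eqref{eq:step2}, we have $\gamma_n\le C\e^{-c'n}s_n$ for $n\ge1$.
Thus $s_{n+1}\le(1+C\e^{-c'n})s_n$ and $s_1=1$, so the sequence $(s_n)$ is bounded.
Therefore $\gamma_n\lesssim\e^{-c'n}$. \qed

\end{document}
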